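\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{A Linear Bound on Test Sets for Morphisms of Full Rank\\
and Other Uniform Compactness Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniform versions of Ehrenfeucht's compactness theorem
for any number of letters or variables.
Every language over $n$ letters has a subset of at most $2n-1$ words
that tests whether a morphism of full rank
agrees with an arbitrary morphism on the language.
This is optimal up to an additive constant.
It follows that a system of word equations with different variables on its two sides
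has no more equations than variables,
provided that its independence is witnessed by morphisms of full rank on each side.
We also prove a quadratic bound on test sets for prefix codes,
and a bound for arbitrary systems whose witnesses have images of comparable lengths.
None of the bounds depends on the lengths of the words or equations.
The problem with no restriction on the morphisms is not settled.
\end{abstract}

\section{Introduction}

Two linear maps on an $n$-dimensional space agree on a set of vectors
as soon as they agree on $n$ suitably chosen members of the set.
Ehrenfeucht conjectured a similar property for morphisms of free monoids:
every language has a finite \emph{test set},
a subset on which agreement implies agreement on the whole language.
Culik and Karhum\"aki~\cite{CK} translated this into
a compactness statement about word equations,
and proofs were given by Albert and Lawrence~\cite{AL} and Guba~\cite{Gu}.
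These proofs rest on Hilbert's basis theorem
and give no counterpart of the number $n$.
It is a central open question whether minimal test sets,
or equivalently independent systems of word equations,
have size bounded in terms of the number of letters or variables.
A general bound cannot be linear,
because there are independent systems of size $\Theta(n^4)$~\cite{KP}.

The smallest cases are much better understood.
Binary languages have test sets of size three,
by Ehrenfeucht, Karhum\"aki and Rozenberg~\cite{EKR},
and even of size two, by Holub~\cite{Ho}.
Nowotka and Saarela~\cite{NS} proved that
an independent system in three variables has at most 18 equations.
Hamai~\cite{Ha} recently found one with four equations
and announced that four is the maximum.
These arguments depend on the small number of letters.
For general $n$, one has to restrict the morphisms.
Saarela~\cite{Sa} showed that solutions with prescribed lengths
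can be handled by linear algebra.
For solutions of combinatorial rank $n-1$,
the bounds in~\cite{Sa,HZ} depend on the lengths of the equations.
Choffrut and Karhum\"aki~\cite{ChK} constructed finite test sets
for morphisms of a given deciphering delay.

Our main result concerns morphisms of \emph{full rank}.
These are the morphisms for which the images of the $n$ letters
lie in no subgroup of the free group with fewer than $n$ generators.
They include all morphisms with a nonsingular incidence matrix,
all marked morphisms, all nonperiodic binary morphisms,
and all compositions of these.
We prove that $2n-1$ test words suffice
when one of the two morphisms has full rank,
with no assumption on the other morphism or on the language,
and that $2n-4$ words can be necessary.
We deduce a linear bound for the corresponding independent systems.
By different methods, we treat two classes in which the rank may drop:
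pairs of prefix codes,
and solutions of arbitrary equations whose nonempty images have comparable lengths.
We do not obtain a bound for all morphisms.

The main proof needs two deep theorems on free groups.
One is due to Jaikin-Zapirain~\cite{JZ},
and it implies that among the subgroups of least rank containing a given set
there is a smallest one, which we call the hull.
The other is the theorem of Bestvina and Handel~\cite{BH} on fixed subgroups.
We apply it in the way Logan~\cite{Lo} did in his study of equalizers.
Our contribution is to select the test words
by linear algebra in the abelianization of the hull of the language.

\section{Preliminaries}

All alphabets are finite and nonempty.
The empty word is $\eps$,
and $u\wedge v$ is the longest common prefix of $u$ and $v$.
An \emph{equation} over an alphabet $\Xi$ of variables
is a pair $(U,V)$ of words over $\Xi$.
A morphism $h\colon\Xi^*\to\Gamma^*$ \emph{solves} it if $h(U)=h(V)$.
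A system $E_1,\dots,E_m$ is \emph{independent}
if every $E_i$ has a \emph{witness},
a morphism that solves all the equations except $E_i$.
It is a \emph{decreasing chain} if every $E_i$ has a witness in a weaker sense:
the morphism solves $E_1,\dots,E_{i-1}$ but not $E_i$.

Let $\mathcal C$ be a class of pairs of morphisms defined on $A^*$.
A subset $T$ of $L\subseteq A^*$ is a \emph{test set of $L$ for $\mathcal C$}
if every pair in $\mathcal C$ that agrees on $T$ agrees on $L$.

\begin{theorem}[\cite{AL,Gu}]\label{thm:compact}
Every language has a finite test set for the class of all pairs of morphisms.
\end{theorem}

The uniform version of this theorem is the following open statement;
see~\cite{KS,NS}.

\begin{conjecture}\label{con:main}
The size of an independent system in $n$ variables is bounded by a function of $n$.
\end{conjecture}

The conjecture is equivalent to the same statement for minimal test sets.
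Let a bar denote a disjoint copy of an alphabet.
Agreement of two morphisms on $w$ is the equation $(w,\bar w)$.
Conversely, the equation $(U,V)$ expresses agreement on $U\bar V$
of two morphisms that erase the barred and the unbarred letters, respectively.

We view $A^*$ as a submonoid of the free group $F(A)$
and extend morphisms to group homomorphisms.
The rank of a free group $K$ is denoted by $\rk K$.
For $W\subseteq F(A)$, let
\[
 \rho(W)=\min\{\rk K \mid K\text{ is a subgroup of }F(A)\text{ containing }W\}.
\]
Thus $\rho(W)\le|A|$.
A morphism $g\colon A^*\to\Gamma^*$ has \emph{full rank} if $\rho(g(A))=|A|$.

\begin{example}
If the Parikh vectors of the images of the letters are linearly independent,
then $g$ has full rank, as is seen by abelianizing.
A nonperiodic binary morphism has full rank,
because its two images do not commute.

Let $g$ be marked, that is, let its $n$ images begin with different letters.
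In the Stallings graph~\cite{St} of a subgroup containing $g(A)$,
the images label directed closed paths at the base vertex.
In the union of these paths, every vertex has an outgoing edge,
and the base vertex has at least $n$.
Hence the subgroup has rank at least $n$, and $g$ has full rank.

The morphism with images $a,ba,bb$ is injective but does not have full rank.
\end{example}

The next example gives a lower bound for our main theorem.

\begin{example}\label{exa:lower}
Let $A=\{a,b,y_1,\dots,y_k\}$, where $k=n-2\ge1$.
Let $L$ consist of the $2n-4$ words
\[
 w_{i,c}=y_1\dotsm y_{i-1}\,c\,y_i\dotsm y_k,
 \qquad 1\le i\le k,\quad c\in\{a,b\}.
\]
Fix $i$ and $c$, and let $\{c,d\}=\{a,b\}$.
We define $g$ and $h$ by listing the letters they do not fix.
If $i\ge2$, let $g(y_i)=dy_i$ and $h(y_{i-1})=y_{i-1}d$.
If $i=1$, let
\[
 g(c)=dc,\quad h(c)=cd,\quad
 g(y_l)=dy_l,\quad h(y_{l-1})=y_{l-1}d\qquad(2\le l\le k).
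\]
In both cases, $g$ and $h$ agree on all words of $L$ except $w_{i,c}$.
They extend to automorphisms of $F(A)$, so they have full rank.
Thus no proper subset of $L$ is a test set for such pairs.
\end{example}

\section{Hulls of sets of words}

In this section we collect the group theory that we need.
Subgroups of free groups are free,
and a surjective homomorphism between free groups of the same finite rank
is an isomorphism~\cite{MKS}.
A subgroup $K$ of $F(A)$ is \emph{compressed} if $\rho(K)=\rk K$.
An \emph{envelope} of a finite set $W\subseteq F(A)$
is a subgroup of rank $\rho(W)$ that contains $W$.

\begin{theorem}[{\cite[Corollaries 1.2 and 1.5]{JZ}}]\label{thm:jz}
Let $K,K'$ be finitely generated subgroups of $F(A)$.
\begin{enumerate}
\item If $K$ is compressed, then $\rk(K\cap K')\le\rk K'$.
\item If $K$ and $K'$ are envelopes of a finite set $W$,
then so are $K\cap K'$ and $\langle K,K'\rangle$.
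\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BH}]\label{thm:bh}
The elements fixed by an automorphism of a free group of finite rank $r$
form a subgroup of rank at most $r$.
\end{theorem}

No proper free factor of an envelope of $W$ contains $W$.
By a theorem of Takahasi~\cite{Ta},
only finitely many subgroups containing $W$ have this property.
Hence the intersection of all envelopes of $W$ is an envelope.
We call it the \emph{hull} of $W$ and denote it by $H(W)$.

\begin{example}\label{exa:hull}
Folding the three-vertex Stallings graph of $\langle ab,ba\rangle$
shows that the only envelopes of $\{ab,ba\}$
are this subgroup and $F(\{a,b\})$.
The former does not contain $aabb$.
Thus the hull of $\{ab,ba,aabb\}$ is the whole group,
although the three words have proportional Parikh vectors.
\end{example}

\begin{lemma}\label{lem:hull}
Let $W\subseteq F(A)$ be finite.
\begin{enumerate}
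\item Every compressed subgroup that contains $W$ contains $H(W)$.
\item If $T\subseteq W$ and $\rho(T)=\rho(W)$, then $H(T)\subseteq H(W)$.
\item There is $W_0\subseteq W$ such that $|W_0|=\rho(W_0)=\rho(W)$
and $H(W)$ is generated by the subgroups $H(W_0\cup\{w\})$, $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is compressed and contains $W$,
then $K\cap H(W)$ is an envelope of $W$ by Theorem~\ref{thm:jz}(1).
This proves the first claim.
The second holds because $H(W)$ is an envelope of $T$.

For the third, we may assume that $W\ne\emptyset$.
Let $W_0$ be a maximal subset of $W$ with $\rho(W_0)=|W_0|$.
Then $\rho(W_0\cup\{w\})=\rho(W_0)$ for all $w\in W$,
so each $H(W_0\cup\{w\})$ is an envelope of $W_0$.
By Theorem~\ref{thm:jz}(2),
these subgroups generate a group $K$ of rank $\rho(W_0)$.
Since $K$ contains $W$, we get $\rho(W)=\rho(W_0)$ and $H(W)\subseteq K$.
The second claim gives $K\subseteq H(W)$.
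\end{proof}

\begin{lemma}\label{lem:preserve}
Let $g\colon A^*\to\Gamma^*$ have full rank.
Then $g$ is injective on $F(A)$, the subgroup $g(F(A))$ is compressed,
and $\rho(g(W))=\rho(W)$ for all finite $W\subseteq F(A)$.
\end{lemma}

\begin{proof}
The group $g(F(A))$ has $|A|$ generators and lies in no subgroup of smaller rank.
This gives the first two claims.
The subgroup $g(H(W))$ shows that $\rho(g(W))\le\rho(W)$.
By Lemma~\ref{lem:hull}(1), $H(g(W))$ lies in $g(F(A))$.
Its preimage therefore has rank $\rho(g(W))$, and it contains $W$.
This gives the reverse inequality.
\end{proof}

In particular, a composition of morphisms of full rank has full rank.

\section{Morphisms that agree on a hull}

We extend the agreement of two morphisms in two steps.
The first takes us from a set to its hull.
It is a variant of the stable domain argument in~\cite{Lo}.

\begin{lemma}\label{lem:agree}
Let $W\subseteq F(A)$ be finite,
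and let $g\colon H(W)\to F(\Gamma)$ be a homomorphism with $\rho(g(W))=\rho(W)$.
Then $g$ is an isomorphism onto $H(g(W))$.
Every homomorphism $h\colon H(W)\to F(\Gamma)$ that agrees with $g$ on $W$
is equal to $g$.
\end{lemma}

\begin{proof}
Let $B=H(W)$ and $r=\rho(W)$.
The group $g(B)$ has rank at most $r$ and contains $g(W)$.
It is thus an envelope of $g(W)$, and $g$ is injective.
The preimage of $H(g(W))\subseteq g(B)$
is an envelope of $W$ inside $B$, so it equals $B$.
This proves the first claim.

Since $h(W)=g(W)$, the first claim also applies to $h$.
Hence $h^{-1}\circ g$ is an automorphism of $B$.
Its fixed subgroup contains $W$,
and has rank at most $r$ by Theorem~\ref{thm:bh}.
The fixed subgroup is therefore an envelope of $W$, and so it is all of $B$.
\end{proof}

The second step is a standard argument with the lower central series.
For a free group $B$ of rank $r$,
let $B_\Q=(B/[B,B])\otimes\Q$.
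This is a vector space of dimension $r$.

\begin{lemma}\label{lem:magnus}
Let $g,h\colon B\to F(\Gamma)$ be homomorphisms.
If they agree on a subset of $B$ whose image spans $B_\Q$, then $g=h$.
\end{lemma}

\begin{proof}
Let $F_1=F(\Gamma)$ and $F_{i+1}=[F_i,F_1]$.
The quotients $F_i/F_{i+1}$ are torsion-free,
and the intersection of the groups $F_i$ is trivial~\cite{MKS}.
Let $\Delta(x)=g(x)h(x)^{-1}$, and suppose that $\Delta(B)\subseteq F_i$.
Because $F_i/F_{i+1}$ is central in $F_1/F_{i+1}$,
\[
 \Delta(xy)=g(x)\Delta(y)h(x)^{-1}\equiv\Delta(x)\Delta(y)\pmod{F_{i+1}}.
\]
Thus $\Delta$ induces a homomorphism from $B$ to a torsion-free abelian group.
It vanishes on a set spanning $B_\Q$, so it is trivial,
and $\Delta(B)\subseteq F_{i+1}$.
The claim follows by induction on $i$.
\end{proof}

We now select the test words.
As Example~\ref{exa:hull} shows, the words of $W$ need not span $H(W)_\Q$.
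The idea is to span this space by hulls of small subsets instead.
We spend $\rho(W)$ words on reaching the right rank,
and after that at most one word on each missing dimension.

\begin{lemma}\label{lem:select}
Every finite $W\subseteq A^*$ has a subset $T$ of size at most $2|A|-1$
with the following property.
If $g\colon A^*\to\Gamma^*$ has full rank
and a homomorphism $h\colon H(W)\to F(\Gamma)$ agrees with $g$ on $T$,
then it agrees with $g$ on $H(W)$.
\end{lemma}

\begin{proof}
Let $B=H(W)$ and $r=\rho(W)$.
If $r=0$, take $T=\emptyset$.
Otherwise, let $W_0$ be as in Lemma~\ref{lem:hull}(3).
Let $Z_0$ be the subspace of $B_\Q$ spanned by the image of $W_0$,
and for $w\in W$, let $Z_w$ be the subspace spanned by the image of $H(W_0\cup\{w\})$.
The sum of the spaces $Z_w$ is $B_\Q$.

The length of words extends to a homomorphism $F(A)\to\mathbb Z$
and so induces a linear form on $B_\Q$.
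Since $W_0$ contains a nonempty word, $Z_0\ne0$.
We can therefore choose $w_1,\dots,w_s\in W$, with $s\le r-1$, such that
\[
 Z_0+Z_{w_1}+\dots+Z_{w_s}=B_\Q.
\]
Let $T=W_0\cup\{w_1,\dots,w_s\}$.
Then $|T|\le2r-1\le2|A|-1$ and $\rho(T)=r$.
By Lemma~\ref{lem:hull}(2), $H(T)$ lies in $B$
and contains each $H(W_0\cup\{w_i\})$.
Hence its image spans $B_\Q$.

Suppose that $g$ and $h$ agree on $T$.
They agree on $H(T)$ by Lemmas~\ref{lem:preserve} and~\ref{lem:agree},
and then on $B$ by Lemma~\ref{lem:magnus}.
\end{proof}

\section{Overflows and markers}

This section contains the lemmas for morphisms that need not have full rank.
It does not use the previous two sections.

A \emph{prefix morphism} is a nonerasing morphism
for which the image of a letter is never a prefix of the image of another letter.
Suppose that prefix morphisms $g,h$ agree on $uxs$ and $uys'$,
where $x$ and $y$ are different letters.
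Comparing the longest common prefixes of the images gives
\begin{equation}\label{eq:critical}
 |g(u)|-|h(u)|=|h(x)\wedge h(y)|-|g(x)\wedge g(y)|.
\end{equation}
This is the familiar critical overflow; compare~\cite{EKR,ChK}.
We use it to cut words into boundedly many different segments,
at places that are the same for many pairs $(g,h)$.

\begin{lemma}\label{lem:prefix}
Let $w_1,\dots,w_m$ be words over $n$ letters,
and let $g_j,h_j$ be prefix morphisms for $1\le j\le m$.
If $g_j(w_i)=h_j(w_i)$ holds exactly when $i\ne j$,
then $m\le2n^2+5n+1$.
\end{lemma}

\begin{proof}
Append a new letter $\#$ to every $w_i$, and let all the morphisms fix $\#$.
For a word $u$ and letters $x\ne y$, define vectors $\beta(u)$ and $\delta(x,y)$ by
\[
 \beta(u)_j=|g_j(u)|-|h_j(u)|,\qquad
 \delta(x,y)_j=|h_j(x)\wedge h_j(y)|-|g_j(x)\wedge g_j(y)|.
\]
They span a space of dimension at most $d=n+n(n+1)/2$.
As long as this space contains a vector with exactly one or two nonzero coordinates,
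delete those coordinates from all vectors.
Each deletion lowers the dimension.
We are left with a set $J$ of at least $m-2d$ indices,
and a vector of the space with at most two nonzero coordinates is now zero.
From here on, all indices are in $J$.

A \emph{cut} of $w_i$ is a factorization $w_i=u\cdot xs$, with $x$ a letter,
such that $u=\eps$ or $\beta(u)=\delta(x,y)$ for some $y\ne x$.
Its \emph{type} is $(x,\beta(u))$.
There are at most $(n+1)^2$ types.
For a type $t=(x,b)$, let $o_j(t)$ be the prefix of $h_j(x)$ of length $b_j$ if $b_j\ge0$,
and the inverse of the prefix of $g_j(x)$ of length $-b_j$ otherwise.
These prefixes exist by the definition of $\delta$.
We have the following two facts.
\begin{enumerate}
\item[(a)] If $u\cdot xs$ is a cut of $w_i$ of type $t$ and $j\ne i$,
then $h_j(u)^{-1}g_j(u)=o_j(t)$.
\item[(b)] If $b=\delta(x,y)$, then $o_j(x,b)=o_j(y,b)$ for all $j$.
\end{enumerate}
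The first follows from $g_j(w_i)=h_j(w_i)$.
The second follows from
$-|g_j(x)\wedge g_j(y)|\le b_j\le|h_j(x)\wedge h_j(y)|$.

Given a cut, let $\sigma$ be the factor between it and the next cut,
and let $o_j'=o_j(t')$, where $t'$ is the type of the next cut.
For the last cut, let $\sigma$ be the rest of the word and $o_j'=\eps$.
We claim that $\sigma$ and all $o_j'$ depend only on the type of the given cut.

Let $w_i=u\cdot s$ and $w_k=u'\cdot s'$ be cuts of the same type,
where possibly $i=k$, and let $v=s\wedge s'\ne\eps$.
Since $\beta(u)=\beta(u')$, the cuts strictly inside these two occurrences of $v$
have the same positions and types.
The claim follows if there is such a cut or if $s=s'$.
In the remaining case, $s$ begins with $vx$ and $s'$ with $vy$ for letters $x\ne y$,
because $\#$ occurs only at the end.
For $j\notin\{i,k\}$, fact~(a) shows that $g_j$ and $h_j$ agree
on $us'$ as well as on $us$.
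By~\eqref{eq:critical}, the vector $\beta(uv)-\delta(x,y)$
vanishes outside $\{i,k\}$, so it is zero.
Both words therefore have a cut right after $v$, and (b) proves the claim.

We may now write $\sigma(t)$ and $o_j'(t)$.
By~(a), the equality
\begin{equation}\label{eq:segment}
 o_j(t)\,g_j(\sigma(t))=h_j(\sigma(t))\,o_j'(t)
\end{equation}
holds whenever the type $t$ occurs in some $w_k$ with $k\ne j$.
Suppose that every type occurring in $w_j$ occurs in another word too.
Applying~\eqref{eq:segment} to the successive cuts of $w_j$
gives $g_j(w_j)=h_j(w_j)$, which is false.
So every word has a type of its own, and $|J|\le(n+1)^2$.
Finally, $m\le(n+1)^2+2d=2n^2+5n+1$.
\end{proof}

Next we allow arbitrary equations.
A morphism $h$ has \emph{ratio at most $R$}, where $R\ge1$,
if $|h(X)|\le R\,|h(Y)|$ for all variables $X,Y$ with $h(Y)\ne\eps$.
We use the following form of the string synchronizing sets
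of Kempa and Kociumaka.

\begin{theorem}[\cite{KK}]\label{thm:sync}
Let $w$ be a word and let $\tau\le|w|/2$ be a positive integer.
There is a set $P$ of factors of $w$ of length $2\tau$,
with $O(|w|/\tau)$ occurrences in $w$ altogether,
such that every factor of $w$ of length $3\tau-1$
either contains a word of $P$ or has a period at most $\tau/3$.
\end{theorem}

\begin{lemma}\label{lem:linear}
The morphisms of ratio at most $R$ on $n$ variables
can be divided into $2^{O(D\log D)}$ classes, where $D=O(n^2R)$,
and each morphism $h$ can be given a vector $v(h)\in\Q^D$,
so that the following holds.
For every equation and every class,
either the class contains no solution,
or there is a subspace $Z\subseteq\Q^D$ such that
the solutions in the class are exactly its members with $v(h)\in Z$.
\end{lemma}

\begin{proof}
The class of $h$ will record which variables are erased,
so we may delete these and assume that $h$ is nonerasing.
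The case in which no variable remains is trivial,
as is an equation with an empty side.
Replacing every letter of the images by its cube
changes neither the ratio nor the equations solved.
We may thus assume that the shortest image has length $\ell\ge3$.

Apply Theorem~\ref{thm:sync} with $\tau=\lfloor\ell/3\rfloor$
to the product $w$ of all the words $h(XY)$, where $X,Y\in\Xi$.
Call the occurrences of words of $P$ \emph{markers}.
There are $O(n^2R)$ markers in $w$.
Every factor of length at most $3\tau$ of a word in $h(\Xi^+)$ is a factor of $w$.

We first show that a word in $h(\Xi^+)$ is determined by its length,
its prefix and suffix of length $3\tau$,
and the positions and contents of its markers.
Suppose that $z$ and $z'$ share these data and first differ at position $p$.
Then $3\tau<p\le|z|-3\tau$, and no marker covers $p$.
Every subinterval of length $2\tau$ of $[p-2\tau+1,\,p+\tau-1]$ contains $p$.
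So on this interval, $z$ and $z'$ contain no markers
and have periods $q,q'\le\tau/3$, respectively.
Since the words agree before $p$,
\[
 z_p=z_{p-q}=z'_{p-q}=z'_{p-q-q'}=z_{p-q-q'}=z_{p-q'}=z'_{p-q'}=z'_p,
\]
a contradiction.

Number the words of $P$.
For each $X$, list the markers of $h(X)$ from left to right.
For each pair $X,Y$, list the markers of $h(XY)$ that overlap both images.
Let the class of $h$ record the sequence of numbers in each list,
and also which images have equal prefixes, and which equal suffixes, of length $3\tau$.
The lists have total length $O(n^2R)$, so the number of classes is as claimed.
Let $v(h)$ consist of the lengths $|h(X)|$
and the starting positions of the listed markers, padded with zeros.

The markers of $h(X_1\dotsm X_k)$ are, in order,
those of $h(X_1)$, those overlapping $h(X_1)$ and $h(X_2)$,
those of $h(X_2)$, and so on.
Their numbers therefore depend only on $X_1\dotsm X_k$ and the class.
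Their positions, and the length of the word,
are linear forms in $v(h)$ that depend only on the same data.
Hence $h(U)=h(V)$ is equivalent to a condition on the class
together with homogeneous linear equations in $v(h)$.
\end{proof}

\section{Main results}

We can now put the lemmas together, beginning with morphisms of full rank.

\begin{theorem}\label{thm:main}
Every language $L$ over $n$ letters has a subset $T$ of at most $2n-1$ words
such that, for every morphism $g$ of full rank and every morphism $h$,
agreement of $g$ and $h$ on $T$ implies their agreement on $L$.
For $n\ge3$, there are languages for which $2n-4$ words are needed.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:compact}, $L$ has a finite test set $W$ for all pairs.
Let $T$ be the subset of $W$ given by Lemma~\ref{lem:select}.
If $g$ and $h$ agree on $T$, then they agree on $W$, and hence on $L$.
The lower bound is Example~\ref{exa:lower}.
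\end{proof}

\begin{theorem}\label{thm:systems}
Let $(U_1,V_1),\dots,(U_m,V_m)\in\Xi_1^*\times\Xi_2^*$ be an independent system.
Suppose that every equation has a witness
whose restrictions to $\Xi_1^*$ and $\Xi_2^*$ have full rank.
Then $m\le2\min\{|\Xi_1|,|\Xi_2|\}$.
\end{theorem}

\begin{proof}
By symmetry, it is enough to prove that $m\le2|\Xi_1|$.
The idea is to use one witness to write the right-hand sides
as images of the left-hand sides under a single homomorphism.

Let $h_1,\dots,h_m$ be the witnesses, and let $W=\{U_1,\dots,U_{m-1}\}$.
Let $f_1$ and $f_2$ be the restrictions of $h_m$ to $F(\Xi_1)$ and $F(\Xi_2)$.
By Lemma~\ref{lem:preserve}, $f_2$ is injective and has a compressed image.
This image contains $f_1(W)$, so it contains $H(f_1(W))$ by Lemma~\ref{lem:hull}(1).
By Lemmas~\ref{lem:preserve} and~\ref{lem:agree}, $H(f_1(W))=f_1(H(W))$.
We thus have a homomorphism
\[
 \psi=f_2^{-1}\circ f_1\colon H(W)\to F(\Xi_2),
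 \qquad \psi(U_k)=V_k\quad\text{for all }k<m.
\]

Let $T\subseteq W$ be given by Lemma~\ref{lem:select}.
If $m>2|\Xi_1|$, then $m-1>|T|$,
so there is $i<m$ such that $T\subseteq\{U_k\mid k<m,\ k\ne i\}$.
Then $h_i$ and $h_i\circ\psi$ agree on $T$, and therefore on $H(W)$.
This gives $h_i(U_i)=h_i(V_i)$, contrary to the choice of $h_i$.
\end{proof}

If $\Xi_1$ and $\Xi_2$ are disjoint,
there are thus no more equations than variables, as in linear algebra.
The equations $(w,\bar w)$ for the words of Example~\ref{exa:lower}
form such a system with $2n$ variables and $2n-4$ equations.

\begin{theorem}\label{thm:prefix}
Every language over $n$ letters has a test set of at most $2n^2+5n+1$ words
for pairs of prefix morphisms.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:compact}, there is a finite test set for this class.
Take a minimal one.
For each of its words, some pair of prefix morphisms
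disagrees on that word and agrees on the others.
Now apply Lemma~\ref{lem:prefix}.
\end{proof}

By reversing all words, we get the same bound for suffix codes.

\begin{theorem}\label{thm:ratio}
A decreasing chain in $n$ variables whose witnesses have ratio at most $R$
has at most $(2nR)^{O(n^2R)}$ equations.
In particular, this bound holds for independent systems with such witnesses.
\end{theorem}

\begin{proof}
Let $h_1,\dots,h_s$ be the witnesses in one class of Lemma~\ref{lem:linear},
in the order of the chain.
For $i<s$, the equation witnessed by $h_i$ is solved by $h_{i+1},\dots,h_s$.
Its subspace contains $v(h_{i+1}),\dots,v(h_s)$ but not $v(h_i)$.
Hence $s\le D+1$.
Multiplying by the number of classes gives the bound.
\end{proof}

\section{Conclusion}

For morphisms of full rank on $n\ge3$ letters,
the number of test words needed in the worst case lies between $2n-4$ and $2n-1$.
The exact value is open.
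For $n=2$, the result of~\cite{Ho} is better than our upper bound by one.
We also do not know whether the bound for prefix morphisms can be made linear.

A natural next case is that of all injective morphisms.
Lemma~\ref{lem:agree} rests on a rank bound for fixed subgroups,
and the corresponding bound fails
for equalizers of general injective homomorphisms~\cite{LZ}.
This case therefore seems to need another idea.

Conjecture~\ref{con:main} itself remains open.
By Theorem~\ref{thm:ratio}, the witnesses of a family of counterexamples
would have to contain nonempty images of arbitrarily different lengths.
This is the situation that Nowotka and Saarela~\cite{NS}
resolved for one variable among constants.
Extending their result to several long variables is the main remaining difficulty.

\end{document}
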